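# Reducing deep neural network memory energy through exact sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep neural networks built from probabilistic bits (p-DNNs) become more accurate when $T$ samples are averaged, and Ghantasala et al. have shown that their energy is dominated by reading the weights. We first show that much of this reading is unnecessary. A p-bit with $n$ weights of magnitude at most $s$ can deliver $T$ independent samples, with exactly the full-precision distribution, after reading on average at most $\frac12\log_2(1+ns^2T)+2$ bits per weight. We then prove that this count is optimal up to an additive constant. A deterministic circuit with the same worst-case accuracy needs about $\frac12\log_2 n$ more bits per weight. These results give a lower energy expression for p-DNNs at unchanged accuracy, and a condition under which samples provably cost less than bits.

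## I. Introduction

Feedforward networks whose neurons are p-bits can trade energy for accuracy at run time by drawing more samples. Ghantasala et al. [1] demonstrated this for image classification and generation, and asked whether accuracy is bought more cheaply with samples or with bits. They write the energy of a neuron with fan-in $n$ that produces $T$ samples as

$$
\epsilon_{\rm EO}=n b_w\,\epsilon_{\rm wM}+T\big[(n+1)b_a\epsilon_{\rm aM}+\epsilon_{\rm S}(n,b_a,b_w)+\epsilon_{\rm N}\big]. \tag{1}
$$

Here $b_w$ and $b_a$ are the weight and activation widths, $\epsilon_{\rm wM}$ and $\epsilon_{\rm aM}$ are the access energies per bit, and $\epsilon_{\rm S}$ and $\epsilon_{\rm N}$ are the synapse and neuron energies. With their DRAM parameters, reading a weight costs 127 pJ, while using it in a sample costs 0.28 pJ. The first term therefore dominates, and it is the same for probabilistic and deterministic networks.

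Our objective is to find how small that term can be made *without changing the distribution of the samples*. Let the weights be bounded by $s$, and call $\gamma=ns^2$ the gain of the neuron. The gain is of order one under the usual $1/\sqrt n$ scaling of weights. Our main result is that $b_w$ in the first term can be replaced by

$$
b^*=\tfrac12\log_2(1+\gamma T)+O(1), \tag{2}
$$

however precisely the weights are stored. For weights of arbitrary precision, no circuit does better in the worst case. Quadrupling the number of samples thus costs one more bit per weight.

Since the distribution is unchanged, a trained p-DNN keeps its accuracy without retraining. All results here are analytical. The energies we quote come from inserting the parameters of Ref. [1] into proved bounds, and we report no measurements or simulations.

**Outline.** Section II describes an exact sampler made of a p-bit and a counter. Section III derives its energy and states the matching lower bound. Section IV compares samples with bits. Section V discusses limitations and earlier work. The appendices contain the longer proofs.

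## II. P-bits from partially read weights

### A. The building block

A p-bit outputs $+1$ with probability $\sigma(z)=1/(1+e^{-z})$ and $-1$ otherwise, where

$$
z=\beta+\sum_{i=1}^n w_ix_i,\qquad |w_i|\le s,\quad |x_i|\le1 .
$$

Relabeling the outputs gives a $\{0,1\}$ p-bit, and doubling $z$ gives the tanh p-bit of Ref. [1]. We assume $1/n\le s\le1$. As in Eq. (1), we do not charge for per-neuron constants such as $\beta$ and $s$.

An **exact sampler** receives inputs $x^1,\dots,x^T$, which may all differ, and returns $T$ independent outputs with the correct probabilities. Suppose each p-bit of a network is replaced by an exact sampler with its own random numbers. Every layer then has the correct distribution given the earlier layers. By induction, the joint distribution of all $T$ forward passes is unchanged, at any depth.

We store each weight as digits $d_{ik}=\pm1$:

$$
w_i=s\sum_{k\ge1}2^{-k}d_{ik}. \tag{3}
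$$

This is ordinary offset-binary fixed point. For a $b_w$-bit weight, the digits beyond $b_w$ equal $-1$ and need no access.

Below, $c$ and $C$ denote positive absolute constants that may change from line to line, and $\log^+y=\max(0,\log y)$.

### B. Sampling with a counter

Read the first $b$ digits of every weight once, and use them for all $T$ samples. For a given input, let $u$ be the preactivation computed from these digits, including the bias.

A **probe** reads one further digit. It picks $I$ uniformly from $\{1,\dots,n\}$, picks $J\ge1$ with probability $2^{-J}$, and returns $Y=x_I\,d_{I,b+J}\in[-1,1]$. By Eq. (3),

$$
z=u+\Lambda\mu,\qquad \Lambda=ns\,2^{-b},\qquad \mu=\mathbb E\,Y. \tag{4}
$$

Set $m=\lceil\Lambda\rceil$, start a counter at zero, and repeat the following **round** with fresh random numbers.

1. Draw a proposal $o=\pm1$ from a p-bit with input $u/m$.
2. Make a Poisson number of probes, with mean $\Lambda/m$. Each probe vetoes the proposal with probability $(1-oY)/2$.
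3. If there is no veto, add $o$ to the counter.

When the counter reaches $\pm m$, output its sign. The veto is a two-coin Bernoulli factory [2], and the counter performs a gambler's-ruin walk.

**Result 1.** *The output is $+1$ with probability exactly $\sigma(z)$. On average the procedure uses at most $em^2$ rounds and $em\Lambda$ probes.*

*Proof.* Put $\lambda=\Lambda/m\le1$. Given $o$, the number of vetoes is Poisson with mean $\lambda(1-o\mu)/2\le1$. A round therefore moves the counter with probability at least $1/e$. The odds of an upward against a downward move are

$$
r=\frac{\sigma(u/m)\,e^{-\lambda(1-\mu)/2}}{\sigma(-u/m)\,e^{-\lambda(1+\mu)/2}}=e^{u/m+\lambda\mu}=e^{z/m}.
$$

A walk with these odds reaches $+m$ before $-m$ with probability $r^m/(1+r^m)=\sigma(z)$ [3].

Its drift per move is $\tanh(z/2m)$, and its mean final position is $m\tanh(z/2)$. By Wald's identity, the mean number of moves is

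$$
\frac{m\tanh(z/2)}{\tanh(z/2m)}\le m^2,
$$

with value $m^2$ at $z=0$. The inequality follows from concavity of $\tanh$ on $[0,\infty)$. Two more applications of Wald's identity bound the mean number of rounds by $em^2$ and of probes by $\lambda em^2=em\Lambda$. ∎

The proof uses only the decomposition $z=u+\Lambda\,\mathbb EY$ with $|Y|\le1$. The digits shared among samples are not random, so separate runs give independent outputs.

### C. Contrast with quantization and early termination

Reading only $b$ digits leaves a worst-case error $ns2^{-b}$ in $z$. Stochastic rounding lowers this to a standard deviation of order $\sqrt\gamma\,2^{-b}$. Both methods change the distribution of the p-bit.

Early termination [4,5] is exact. Applied to a p-bit, it draws the random threshold first, then reads digits until the interval $u\pm\Lambda$ excludes the threshold. At $z=0$ a sample remains undecided with probability of order $\min(1,\Lambda)$. Deciding all $T$ samples therefore requires $\Lambda$ of order $1/T$.

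The counter tolerates $\Lambda$ of order $\sqrt{n/T}$, since all $T$ samples together then make only $O(n)$ probes. Table I summarizes the comparison.

**Table I.** Worst-case bits read per weight, up to additive constants, for $\gamma T\ge1$. Inexact methods are held to the error of a $T$-sample average.

| Method | Bits per weight | Exact distribution |
|---|---|---|
| Full read [1] | $b_w$ | yes |
| Early termination | $\frac12\log_2(n\gamma T^2)$ | yes |
| Deterministic quantization | $\frac12\log_2(n\gamma T)$ | no |
| Stochastic rounding | $\frac12\log_2(\gamma T)$ | no |
| **This work** | $\frac12\log_2(\gamma T)$ | **yes** |

## III. Energy analysis of exact samplers

### A. Energy of the counter

A scattered access may cost more than a streamed one, and the rounds consume random numbers. Let $\kappa\,\epsilon_{\rm wM}$, with $\kappa\ge1$, bound the energy of one round's control logic plus one probe. This includes all memory accesses and random draws.

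**Result 2.** *The mean energy for $T$ exact samples satisfies*

$$
\epsilon_{\rm EO}\le n\,b_{\rm eff}\,\epsilon_{\rm wM}+T\big[(n+1)b_a\epsilon_{\rm aM}+\epsilon_{\rm S}(n,b_a,b+1)+\epsilon_{\rm N}'\big], \tag{5}
$$

$$
b_{\rm eff}=b+\frac{e\kappa T}{n}\big\lceil ns2^{-b}\big\rceil^2, \tag{6}
$$

*where $\epsilon'_{\rm N}$ includes one multiplication by $1/m$. If $\kappa T\le n$ and $\kappa\gamma T\ge1$, a suitable $b$ gives*

$$
b_{\rm eff}\le\tfrac12\log_2(\kappa\gamma T)+1.9+6.4\sqrt{\kappa T/n}. \tag{7}
$$

*Proof.* The truncated weights fit in $b+1$ bits, of which $b$ must be read. By Result 1, each sample needs on average at most $em^2$ rounds and at most $em^2$ probes. This gives Eqs. (5) and (6).

Choose $b\ge0$ so that $q=2^{-b}\sqrt{\kappa\gamma T}$ lies in $(1/3,2/3]$, and put $\eta=\sqrt{\kappa T/n}\le1$. Then $\eta\Lambda=q$, and $m\le\Lambda+1$ gives

$$
b_{\rm eff}\le\tfrac12\log_2(\kappa\gamma T)-\log_2q+e(q+\eta)^2 .
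$$

The convex function $-\log_2q+eq^2$ is below 1.9 at both ends of the interval. The remaining terms satisfy $e(2q\eta+\eta^2)\le 7e\eta/3<6.4\eta$. ∎

In this range, a fourfold increase in the cost of a probe adds one bit to the logarithmic term.

### B. The minimum weight-memory energy

To state optimality, we allow real weights in $[-s,s]$ and any format in which each stored bit is a measurable function of a single weight. This includes fixed point, floating point, and multiple copies at different precisions. The circuit may choose its reads adaptively and use unlimited arithmetic and randomness.

The **read cost** of a circuit is its expected number of weight-bit reads per weight, in the worst case over weights, bias and inputs. Let $b^*$ be the infimum of the read cost over all formats and exact samplers.

**Result 3.** *For all $n$, $T$ and $1/n\le s\le1$,*

$$
\tfrac12\log_2(1+\gamma T)-C\;\le\;b^*\;\le\;\tfrac12\log_2(1+\gamma T)+2, \tag{8}
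$$

$$
\tfrac19\min(1,\gamma T)\;\le\; b^*\;\le\;2e\,\gamma T. \tag{9}
$$

*In particular, $b^*$ is within both an additive constant and a constant factor of $\frac12\log_2(1+\gamma T)$.*

The upper bound in Eq. (9) is Result 1 with $b=0$, since then $\Lambda=ns\ge1$ and $m\le2\Lambda$. Appendix A proves the upper bound in Eq. (8), and Appendix B proves both lower bounds.

For $T\le n$, the counter itself attains Eq. (2), by Eq. (7) with $\kappa=1$ and Eq. (9). The sampler of Appendix A also covers $T>n$, but needs heavier arithmetic.

### C. The remaining components

The proposal in step 1 is itself a p-bit, so a second counter can generate it. This reduces the other terms of Eq. (1) that grow with $n$.

**Result 4.** *Let $T\le n$ and let the inputs be single bits. One exact sampler simultaneously uses, on average,*

- *$O(n\log(1+\gamma T))$ weight-memory reads in total,*
- *$O(n\min(1,\gamma))$ activation reads and rounds per sample,*
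- *$O(n\log(1+\gamma))$ one-bit synaptic additions per sample.*

*The first two counts are optimal up to constant factors.*

*Proof.* Take $b=\lceil\frac12\log_2^+(\gamma T)\rceil$ and $b'=\lceil\frac12\log_2^+\gamma\rceil\le b$, and put $\Lambda'=ns2^{-b'}$. Then

$$
\tfrac12\le\Lambda\le\Lambda',\qquad m\le2\Lambda,\qquad \Lambda^2\le n\min(\gamma,1/T),\qquad \Lambda'^2\le n\min(\gamma,1).
$$

The weight-memory reads number at most $nb+2en\min(1,\gamma T)$ on average.

Compute only the preactivation $u'$ from the first $b'$ digits. Then $u/m=u'/m+(\Lambda'/m)\mu'$. Here $\mu'$ is the mean of a probe into the already loaded digits beyond $b'$, with digits beyond $b$ counted as zero.

By Result 1, a second counter produces each proposal in at most $e(\Lambda'/m+1)^2$ rounds on average. The mean number of these rounds per sample is at most $e^2(\Lambda'+m)^2\le9e^2\Lambda'^2$.

For $\gamma\le1$ we have $u'=\beta$, so no accumulation is needed. For $\gamma>1$, computing $u'$ takes $n$ activation reads and an adder tree with $O(nb')$ one-bit additions. Optimality follows from Result 3 and Appendix B.1. ∎

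## IV. Comparing samples and bits

The fraction of $+1$ outputs among $T$ samples estimates $\sigma(z)$ with root-mean-square (rms) error at most $1/(2\sqrt T)$. We now ask what any circuit must read to guarantee a given error, whether or not it uses p-bits.

**Result 5.** *In (a) and (b), suppose a circuit estimates $\sigma(z)$ with rms error at most $\delta$ for all weights, biases and inputs.*

*(a) Its read cost is at least*

$$
\tfrac12\log_2(\gamma/\delta^2)-C-C\delta^2\log_2^+\gamma. \tag{10}
$$

*(b) If it is deterministic, $n\ge2$ and $\delta<1/4$, its read cost is at least*

$$
\frac{n-1}{n}\log_2\frac{s(n-1)}{\operatorname{artanh}4\delta}-\frac{\log_2n}{n}. \tag{11}
$$

*(c) Consider two-layer p-DNNs with $n$ inputs, $n$ hidden p-bits, one output p-bit and $\gamma=1$. Estimating only the final output probability to rms error $\delta$ requires $n^2[\log_2(1/\delta)-9]$ expected reads in the worst case.*

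The proofs are in Appendix B. With $\delta=1/(2\sqrt T)$ and $T\ge\log_2^+\gamma$, part (a) shows that giving up exactness saves only a constant number of bits per weight. Part (c) shows that the $\frac12\log_2T$ law persists when only the network's final answer matters.

Part (b) separates samples from bits. For $10\le T\le n$ we have $\operatorname{artanh}(2/\sqrt T)\le2.36/\sqrt T$, so Eq. (11) is at least

$$
\tfrac12\log_2(n\gamma T)-1.24-O(\log n/n).
$$

Write the bracket in Eq. (5) as $n\epsilon_1$. For $T\ge10$, under the conditions of Eq. (7), sampling uses less energy than *every* deterministic circuit with the same error guarantee whenever

$$
\frac{T\epsilon_1}{\epsilon_{\rm wM}}<\tfrac12\log_2\frac n\kappa-3.14-6.4\sqrt{\frac{\kappa T}{n}}-O\!\left(\frac{\log n}{n}\right). \tag{12}
$$

This holds even if the deterministic circuit's arithmetic is free.

Table II illustrates the bounds for $n=4096$, $s=1/8$ and $T=10$. From Ref. [1] we take $\epsilon_{\rm wM}=3.97$ pJ, $\epsilon_{\rm aM}=0.0384$ pJ, 0.239 pJ per addition, and 0.29 pJ per p-bit draw. We take no credit for narrower adders.

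**Table II.** Worst-case mean cost per weight in the example.

| Scheme | Effective bits | Energy (pJ) |
|---|---|---|
| p-DNN, Eq. (1) | 32 | 129.8 |
| Any deterministic circuit, Eq. (11) | ≥ 9.4 | ≥ 37.3 |
| Counter, $\kappa=2$, $b=6$ | ≤ 6.85 | ≤ 30.0 |
| Counter, $\kappa=257$, $b=9$ | ≤ 10.71 | ≤ 45.4 |

The two values of $\kappa$ represent different memories.

- With $\kappa=2$, bits are priced individually as in Eq. (1). The budget covers a weight bit, an activation bit, an addition and twelve p-bit draws. The energy falls by a factor of 4.3 and lies below the deterministic limit.
- With $\kappa=257$, each probe pays for a full 32-byte burst. The energy still falls by a factor of more than 2.8, but our bound no longer beats the deterministic limit at this fan-in.

## V. Discussion

**Scope of the bounds:** The upper bounds hold for every set of weights within the stated range. The lower bounds are worst-case statements, and a particular trained network may tolerate much coarser rounding. Their constant $C$ is not optimized. Formats that encode several weights jointly, such as look-up tables, lie outside the lower-bound model.

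**Memory efficiency:** The method reduces traffic but not storage. It offers no gain when $b_w$ is already below $b_{\rm eff}$. It applies to weighted sums that feed p-bits directly, so an analog final layer is read as before. A filter used at $P$ positions is covered by replacing $T$ with $PT$.

**Hardware considerations:** Exactness assumes ideal random numbers and an ideal logistic response, as does the definition of a p-bit. An error $\Delta$ in the proposal's log-odds shifts $z$ by $m\Delta$, so that unit needs about $\log_2m$ additional bits of precision. The latency is random, with at most $em^2$ rounds per sample on average. A Gibbs update is the same elementary operation, so the counter also applies to Boltzmann machines.

**Related works:** The energy framework and the question of samples versus bits are from Ref. [1]. Progressive stochastic binarization [6] and PBit1 [7] sample the weights, which gives an approximation that improves with the number of draws. Beuzeville, Latz and Higham [8] prove exactness *in expectation* for stochastically rounded ReLU networks, provided no preactivation changes sign. Logarithmic rate laws for approximate inner products are known from rate-distortion theory [9].

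The ingredients of our samplers have precedents. The two-coin step is due to Gonçalves, Łatuszyński and Roberts [2], and Huber [10] uses gambler's ruin in Bernoulli factories. Stumpf-Fétizon and Gonçalves [11] obtain logistic decisions at polynomial cost by cascading two-coin steps. Zhang and De Sa [12] use Poisson subsampling for Gibbs updates, and Cormode and Markov [13] estimate means from randomly chosen digits. Appendix A uses dithering with exactly Gaussian error [14]. It also uses the idea of completing estimation noise to logistic noise, which Seita et al. [15] carry out approximately.

Our contribution is the resulting exact read complexity, Eqs. (8) and (9), including its lower bounds and its consequences for energy. To our knowledge these are new.

## VI. Conclusion

The dominant term in the energy of a p-DNN can be reduced without changing its output distribution. The number of bits that must be read per weight is $\frac12\log_2(1+\gamma T)$, up to an additive constant, and a p-bit with a counter attains it for $T\le n$. At large fan-in, with memory dominating the cost, sampling uses less energy than any deterministic evaluation with the same worst-case accuracy. Measuring $\kappa$ in hardware and treating jointly encoded weights remain open.

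## Appendix A: An exact sampler for any number of samples

We use two known facts.

1. A standard logistic variable has the law of $\sqrt Q\,G$, with $G$ standard normal and $Q>0$ independent of $G$ [16].
2. If $\chi$ has the chi distribution with three degrees of freedom and $U$ is independent and uniform on $[-1,1]$, then $\chi U$ is standard normal. It is one coordinate of a three-dimensional normal vector. Also, $\mathbb E\chi^{-2}=1$.

The logistic density is $f(t)=\mathbb E[(2\pi Q)^{-1/2}e^{-t^2/2Q}]=\frac14-\frac{t^2}{16}+O(t^4)$. Monotone convergence applied to $2[f(0)-f(t)]/t^2$ gives $\mathbb EQ^{-3/2}=\sqrt{2\pi}/8<1$. By Jensen's inequality, $\mathbb EQ^{-1}<1$.

**Construction.** Draw independent $Q_1,\dots,Q_T$ and define $\alpha^{-2}=n\sum_tQ_t^{-1}$. Independently for each weight, draw $\chi_i$ and a uniformly shifted grid of spacing $2\alpha\chi_i$. Read digits of $w_i$ until the nearest grid point $\hat w_i$ is determined.

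Let $X$ be the matrix with rows $x^t$, and let $D=\operatorname{diag}(Q_t)$. The positive semidefinite matrix $\alpha^2D^{-1/2}XX^\top D^{-1/2}$ has trace at most 1. Hence $D-\alpha^2XX^\top$ is a covariance matrix. Draw a fresh centered normal vector $\zeta$ with this covariance, and output

$$
o_t=\operatorname{sign}(\beta+x^t\cdot\hat w+\zeta_t).
$$

**Exactness.** Given the $Q_t$ and $\chi_i$, the errors $\hat w_i-w_i$ are independent and uniform on $[-\alpha\chi_i,\alpha\chi_i]$. Given only the $Q_t$, fact 2 shows that $\hat w-w\sim\mathcal N(0,\alpha^2I)$. Therefore $X(\hat w-w)+\zeta\sim\mathcal N(0,D)$. By fact 1, its coordinates are unconditionally independent and logistic, as required.

**Reads.** After $k$ digits, $w_i$ is confined to an interval of length $2s2^{-k}$. Another read is needed only if this interval contains a midpoint of the grid. This has probability at most $\min(1,\rho2^{-k})$, where $\rho=s/(\alpha\chi_i)$. Given $\rho$, the mean number of reads is at most

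$$
\sum_{k\ge0}\min(1,\rho2^{-k})\le2+\log_2^+\rho\le2+\tfrac12\log_2(1+\rho^2).
$$

For the first inequality, the sum is $2\rho$ when $\rho<1$. When $\rho=2^{j+a}$ with integer $j\ge0$ and $0\le a<1$, it is $j+1+2^a\le j+2+a$.

Finally, $\mathbb E\rho^2=s^2nT\,\mathbb EQ^{-1}\le\gamma T$. Jensen's inequality gives the upper bound in Eq. (8). ∎

## Appendix B: Lower bounds

All inputs are $(1,\dots,1)$ unless stated otherwise.

### 1. Low gain

By restricting to smaller weights, we may assume $\gamma T\le1$. Take $\beta=0$ and independent weights $w_i=\pm s$ with equal probabilities. Let $S=\sum_to_t$. Let $N$ be the number of distinct weights accessed, and let $Z$ be their sum.

Weights not yet accessed remain independent with mean zero. Hence $\mathbb E[Sz]=\mathbb E[SZ]$, and orthogonality of martingale increments gives $\mathbb EZ^2=s^2\,\mathbb EN$.

We have $\mathbb Ez^2=\gamma$, $\mathbb Ez^4\le3\gamma^2$ and $z\tanh(z/2)\ge z^2/2-z^4/24$. Exactness therefore gives

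$$
\mathbb E[Sz]=T\,\mathbb E[z\tanh(z/2)]\ge\tfrac38\gamma T,\qquad
\mathbb ES^2\le T+\tfrac14\gamma T^2\le\tfrac54T.
$$

The Cauchy–Schwarz inequality yields $\mathbb EN\ge\frac9{80}n\gamma T$, which proves the lower bound in Eq. (9). This argument follows O'Donnell and Servedio [17].

For activations, set all weights to $\min(s,n^{-1/2})$ and make the inputs independent random signs. The same argument with $S=o_t$ shows that at least $n\min(1,\gamma)/9$ entries of each $x^t$ are read on average. For $\{0,1\}$ inputs, centering with the bias loses a factor of four. ∎

### 2. Cells

Fix the bias and the circuit's random numbers $\omega$. The weight vectors that produce a given sequence of read values form a product set $A=\prod_iA_i$, which we call a *cell*. The output is constant on each cell. The read sequences are prefix-free, so the mean number of reads is at least the entropy of the cell.

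If $w$ is uniform on $[-s,s]^n$, its coordinates given the cell are independent and uniform on the sets $A_i$. Write $v_i\le s^2\le1$ for their variances and $V=\sum_iv_i\le\gamma$. Intervals minimize variance among sets of a given length, so

$$
|A_i|^2\le12v_i,\qquad \operatorname{vol}A\le(12V/n)^{n/2}. \tag{B1}
$$

At large gain most weight vectors saturate the neuron, so we must localize near $z=0$. Let $M$ be the product of Lebesgue measure for $\beta$, the uniform law for $w$, and the law of $\omega$. Under $M$, the value $z$ is distributed according to Lebesgue measure. Let $\mathbb P_*$ be $M$ restricted to $|z|\le1$ and normalized.

Under $\mathbb P_*$, $w$ is uniform and $z$ is independently uniform on $[-1,1]$. Since $|\beta|\le ns+1$, the mutual information between $w$ and $\beta$ is at most $\log_2(ns+1)\le n$. The entropy of the cell given $(\beta,\omega)$ is thus at least $n\log_2(2s)-n-\mathbb E_*\log_2\operatorname{vol}A$. With Eq. (B1),

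$$
\text{read cost}\ \ge\ \tfrac12\log_2(\gamma/12)-\tfrac12\,\mathbb E_*\log_2V. \tag{B2}
$$

To bound $V$ we use the following decomposition under $M$. Choose a set of indices $I$ depending only on the cell. Condition on $\beta$, $\omega$, the cell and the weights outside $I$. The output is then fixed, and $z=a+\xi$ with $a$ fixed. Here $\xi$ is a sum of independent centered terms bounded by 2, with variance $v=\sum_{i\in I}v_i$. Since $e^y\le1+y+Cy^2$ for $|y|\le6$,

$$
\mathbb Ee^{t|\xi|}\le2e^{Ct^2v}\qquad(0\le t\le3). \tag{B3}
$$

### 3. Arbitrary estimators

Let $\hat p$ be the estimate and let $g=\sigma'$. Then $\int g=1$ and $|(\ln g)'|\le1$. Choose $I$ with $\min(1,V)\le v\le2$.

Let $\xi'$ be a conditionally independent copy of $\xi$. Put $z'=a+\xi'$ and $h=e^{-|\xi|-|\xi'|}$. Between $z$ and $z'$ we have $g\ge g(a)h$, so

$$
g(z)(\sigma(z)-\hat p)^2+g(z')(\sigma(z')-\hat p)^2\ge\tfrac12g(a)^3h^3(\xi-\xi')^2.
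$$

Since $\mathbb E\xi^4\le3v^2+4v\le10v$, we have $\mathbb E|\xi|^3\le\sqrt{10}\,v$. Hence

$$
\mathbb E\big[(\xi-\xi')^2(|\xi|+|\xi'|)\big]=2\,\mathbb E|\xi|^3+2v\,\mathbb E|\xi|\le Cv.
$$

Jensen's inequality under the probability weight $(\xi-\xi')^2/2v$ now gives $\mathbb E[h^3(\xi-\xi')^2]\ge cv$. Also, Eq. (B3) gives $\mathbb Eg(z)^3\le Cg(a)^3$. The conditional expectations therefore satisfy

$$
\mathbb E\big[g(z)(\sigma(z)-\hat p)^2\big]\ge c\min(1,V)\,\mathbb Eg(z)^3 .
$$

Integrate this under $M$. The left side is at most $\delta^2$, and $g$ is bounded below on $[-1,1]$. Thus

$$
\mathbb E_*\min(1,V)\le C\delta^2.
$$

Write $\log V=\log\min(1,V)+\log^+V$ in Eq. (B2) and apply Jensen's inequality:

$$
\text{read cost}\ \ge\ \tfrac12\log_2(\gamma/\delta^2)-C-\tfrac12\,\mathbb E_*\log_2^+V. \tag{B4}
$$

Since $V\le\gamma$ and $\mathbb P_*(V>1)\le C\delta^2$, Eq. (10) follows. ∎

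### 4. Exact samplers

An exact sampler gives an estimator with $\delta^2=1/(4T)$. By Eq. (B4) and $b^*\ge0$, the lower bound in Eq. (8) follows once we show $\mathbb E_*\log^+V\le C$.

Let $o$ be the first output. Exactness gives

$$
M(oz<0)=\int\sigma(-|z|)\,dz=2\ln2. \tag{B5}
$$

Fix a large $K$ and consider the event $F=\{V\ge3K^2\}$. On $F$, choose two disjoint index sets, each with total variance in $[K^2,K^2+1]$. Conditioning as above gives $z=a+\xi_1+\xi_2$.

The Berry–Esseen theorem [3] bounds the distance between the distribution function of a sum of independent centered terms and the matching normal one. The bound is $C$ times the sum of third absolute moments, divided by the cubed standard deviation. For each of $\xi_1$, $\xi_2$ and their sum, it is at most $C/K$.

Each $\xi_j$ therefore lies in any given interval of length 2 with probability at most $C/K$. Equation (B3) with $t=1/K$ gives $\mathbb P(|\xi_j|\ge r)\le Ce^{-r/K}$. If $|z|\le1$, one of the two sums has magnitude at least $(|a|-1)/2$, and the other lies in an interval of length 2 determined by the first. By independence,

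$$
\mathbb P(|z|\le1\mid\text{conditioning})\le\frac CK\,e^{-|a|/2K}. \tag{B6}
$$

We integrate this over two ranges of $a$.

*Case $|a|\le K\sqrt{\ln K}$.* The conditional probability of $oz<0$ is at least $\Phi(-\sqrt{(\ln K)/2})-C/K$, where $\Phi$ is the normal distribution function. For large $K$ this exceeds $K^{-1/2}$. By Eq. (B5), this part of $F$ has measure at most $C\sqrt K$. By Eq. (B6), it contributes at most $C/\sqrt K$ to $M(F,\,|z|\le1)$.

*Case $|a|>K\sqrt{\ln K}$.* Chebyshev's inequality gives $|\xi_1+\xi_2|\le3K$ with conditional probability at least $1/2$. Hence

$$
M(F,\,|a|\le r)\le2M(|z|\le r+3K)=4(r+3K).
$$

Summing Eq. (B6) over the shells $jK\le|a|<(j+1)K$ bounds the contribution by

$$
C\sum_{j\ge\lfloor\sqrt{\ln K}\rfloor}(j+4)e^{-j/2}\le Ce^{-\sqrt{\ln K}/4}.
$$

Together the two cases give $\mathbb P_*(V\ge3K^2)\le Ce^{-\sqrt{\ln K}/4}$. This is integrable with respect to $\ln K$, so $\mathbb E_*\log^+V\le C$. ∎

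### 5. Deterministic circuits

Take $\beta=0$ and consider a cell that meets the plane $\sum_iw_i=0$. Let $-a_-\le0$ and $a_+\ge0$ be the infimum and supremum of $z$ on it. A single output serves the entire cell, so

$$
\tanh(a_+/2)+\tanh(a_-/2)\le4\delta .
$$

Subadditivity of $\tanh$ on $[0,\infty)$ gives

$$
\sum_i\operatorname{diam}A_i=a_++a_-\le L,\qquad L=2\operatorname{artanh}4\delta.
$$

The projection of the cell onto the first $n-1$ coordinates thus has volume at most $(L/(n-1))^{n-1}$.

These projections must cover the part of $[-s,s]^{n-1}$ where $|\sum_{i<n}w_i|\le s$. That set has volume at least $(2s)^{n-1}/n$, because a sum of centered uniform variables is symmetric and unimodal. A circuit making at most $R$ reads has at most $2^R$ cells. Comparing volumes gives Eq. (11). ∎

### 6. A network with one output

Let $s=n^{-1/2}$. Take hidden p-bits $y_j\in\{0,1\}$ with preactivations $z_j=\sum_iw_{ji}$, and give the output p-bit the preactivation $s\sum_j(y_j-\frac12)$. Let $H(w)$ be its probability of returning $+1$. Draw the $n^2$ hidden weights independently and uniformly from $[-s,s]$.

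For $k=(j,i)$, let $D_k$ be the infimum of $\partial H/\partial w_k$ over $w_k$, with the other weights fixed. With $B=s\sum_{l\ne j}(y_l-\frac12)$,

$$
\frac{\partial H}{\partial w_k}=g(z_j)\,\mathbb E_y\big[\sigma(B+s/2)-\sigma(B-s/2)\big].
$$

Under the prior the $y_l$ are independent and fair, so $\mathbb E|B|\le1/2$. Also $\mathbb E|z_j-w_k|\le1/\sqrt3$. Using $g(z)\ge e^{-|z|}/4$ and Jensen's inequality,

$$
\mathbb E\ln D_k\ge\ln\frac s{16}-\frac1{\sqrt3}-\frac12-\frac{3s}2\ge\ln\frac s{16}-2.6.
$$

Within a cell the weights are independent, and $\operatorname{Cov}(H,w_k\mid A)\ge v_k\,\mathbb E[D_k\mid A]$. Bessel's inequality gives

$$
\delta^2\ge\mathbb E\operatorname{Var}(H\mid A)\ge\mathbb E\sum_kv_k\,\big(\mathbb E[D_k\mid A]\big)^2.
$$

By Jensen's inequality, $\log_2(\delta^2/n^2)$ is at least the average over $k$ of $\mathbb E\log_2v_k+2\,\mathbb E\log_2D_k$. By Eq. (B1), the entropy of the cell is at least $\frac12\sum_k\mathbb E\log_2(s^2/3v_k)$. The mean number of reads per hidden weight is therefore at least

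$$
\tfrac12\log_2\frac{s^2n^2}{3\delta^2}+\log_2\frac s{16}-2.6\log_2e\ \ge\ \log_2\frac1\delta-9 .
$$

This proves Result 5(c). ∎
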